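\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the Atiyah problem on coplanar configurations of five points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To $n$ distinct points of Euclidean or hyperbolic $3$-space, M.F. Atiyah attached $n$ polynomials of degree $n-1$, and he conjectured their linear independence. The conjecture is known for $n\le 4$. We prove it for $n=5$ for all coplanar configurations, in both geometries, with no assumption of convexity, symmetry or general position. The proof does not use a computer.
\end{abstract}
\maketitle

\section{Introduction}

The work of Berry and Robbins on spin and statistics \cite{BR} led Atiyah \cite{A1,A2}, and then Atiyah and Sutcliffe \cite{AS}, to the following problem. Take $n$ distinct points $x_i$ in $\mathbb{R}^3$ or in $H^3$. For $i\ne j$, let $t_{ij}\in S^2_\infty=\mathbb{C}P^1$ be the point at infinity of the ray from $x_i$ through $x_j$. Let $p_i$ be a binary form of degree $n-1$ whose roots are the $t_{ij}$, $j\neq i$. Atiyah conjectured that the $n$ forms $p_i$ are always linearly independent over $\mathbb{C}$.

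He proved this for $n=3$. For $n=4$, the Euclidean case is due to Eastwood and Norbury \cite{EN}, and the stronger Atiyah--Sutcliffe inequalities to Bou Khuzam and Johnson \cite{BJ}. The hyperbolic case is due to Malkoun \cite{M1,M2} and, for non-convex planar configurations, also to Zhang and Ma (see \cite{M2}). For $n\ge5$ the literature treats special families: all points but one on a line, certain symmetric configurations, and regular polygons \cite{D1,D2,MP}. The paper \cite{M2} also studies convex polygons, for the variant in which $t_{ij}$ is replaced by $t_{ji}$. A recent account is given by Liu \cite{Liu}, who disproves the Minkowski version of the conjecture by a planar example.

\begin{theorem}\label{main}
Atiyah's conjecture is true for any five distinct coplanar points of $\mathbb{R}^3$, and for any five distinct coplanar points of $H^3$.
\end{theorem}

The normalized determinant $D$ of \cite{AS} is real on the connected space of planar configurations, and equals $1$ on collinear ones. So the theorem gives $D>0$ for five coplanar points. We do not prove that $D\ge1$, and we do not settle the case of five non-coplanar points.

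Here is the plan of the proof. As in \cite{M1}, a linear dependence is viewed as a non-zero linear functional $G$ vanishing on all the $p_i$. As in \cite{M2}, we let the roots move independently, subject to inequalities. The main difficulty comes from configurations with a point $x_0$ in the convex hull of the other four. There $G$ is a combination of evaluations at the four roots of $p_0$. Two of the remaining forms control two of the four coefficients. The last two forms then impose incompatible bounds on the ratio of the other two coefficients. Besides the cyclic order of the roots, this step uses the antipodal map seen from $x_0$ and, when the convex hull is a triangle, one comparison of distances.

We record two elementary tools. Both are telescoping identities, of the kind familiar from the theory of polar forms and splines. We write a real binary form of degree $m$ as a polynomial $p(y)$, and denote its coefficient of $y^m$ by $p(\infty)$.

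\begin{proposition}\label{push}
Let $\Gamma\subsetneq\mathbb{R}P^1$ be an arc, ordered by $\preceq$, and let $\ell_u$ be a non-zero linear form vanishing at $u$ and depending continuously on $u\in\Gamma$. If $a\prec u_k\preceq v_k$ for $1\le k\le m$, then
\[
\ell_{u_1}\cdots\ell_{u_m}=\alpha\,\ell_{v_1}\cdots\ell_{v_m}
+\ell_a\sum_{k=1}^m\alpha_k\,\ell_{v_1}\cdots\ell_{v_{k-1}}\ell_{u_{k+1}}\cdots\ell_{u_m},
\]
where $\alpha>0$, $\alpha_k\ge0$, and $\alpha_k>0$ whenever $u_k\ne v_k$.
\end{proposition}

\begin{proof}
We have $\ell_{u_k}=\beta_k\ell_{v_k}+\beta_k'\ell_a$ with $\beta_k>0$ and $\beta_k'\ge0$, and $\beta_k'>0$ if $u_k\ne v_k$. Substitute this for $k=1,\dots,m$ in turn.
\end{proof}

\begin{proposition}\label{quot}
Let $B<A$ and $p=\prod_{k=1}^m(y-\sigma_k)$. Let $P$ be a form of degree $m$ with roots $z_k\in[-\infty,B)$, where $z_k\le\sigma_k\le B$. Define
\[
p-\frac{p(B)}{P(B)}P=(y-B)F,\qquad X_k=\frac{B-\sigma_k}{B-z_k}\in[0,1],\qquad L_k=B-\sigma_k+X_k(y-B),
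\]
so that $L_k=X_k(y-z_k)$ when $z_k$ is finite. Then
\begin{equation}\label{Fsum}
F=\sum_{k=1}^m(1-X_k)\,L_1\cdots L_{k-1}\,(y-\sigma_{k+1})\cdots(y-\sigma_m),
\end{equation}
\begin{equation}\label{Fbound}
F(\infty)=1-X_1\cdots X_m,\qquad 0\le F(A)\le\frac{p(A)-p(B)}{A-B}\,F(\infty).
\end{equation}
\end{proposition}

\begin{proof}
We have $(y-B)F=p-L_1\cdots L_m$ and $y-\sigma_k=L_k+(1-X_k)(y-B)$. This gives everything except the last inequality. That inequality is affine in each $X_k$, so we may assume that all $X_k\in\{0,1\}$. If all are $1$, both sides vanish. Otherwise $F(\infty)=1$ and $(L_1\cdots L_m)(A)\ge p(B)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Call the points $x_0,\dots,x_4$. All the roots lie on the circle at infinity of their plane, which we identify with $\mathbb{R}P^1$. The $p_i$ are then real, and it suffices to prove independence over $\mathbb{R}$. In both geometries, if $x_ix_jx_k$ is a positively oriented triangle, then
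\begin{equation}\label{hex}
t_{ij},\ t_{ik},\ t_{jk},\ t_{ji},\ t_{ki},\ t_{kj}
\end{equation}
are distinct and occur in this cyclic order. There are four scenarios:
\begin{itemize}
\item[a)] at least four of the points are collinear;
\item[b)] the convex hull has five vertices;
\item[c)] the convex hull has four vertices;
\item[d)] the convex hull has three vertices, and no four points are collinear.
\end{itemize}

\subsection{Scenario a)}
Here we repeat the argument of \cite{D1}. Put the ends of the line at $0$ and $\infty$. Five collinear points give the five monomials. Otherwise we may assume that $p_j=y^{4-j}(y-\kappa_j)$ with $\kappa_j>0$ for $1\le j\le4$, and that $p_0$ has four negative roots. A non-zero functional vanishing on $p_1,\dots,p_4$ takes values of one strict sign on the five monomials, so it does not vanish on $p_0$.

\subsection{Scenario b)}
Use an angle $\theta$ on the circle, and put $\ell_u=\sin\frac{u-\theta}{2}$ for $u\in\mathbb{R}$. By an \emph{array} we mean real numbers $\rho_{i,1}<\dots<\rho_{i,4}$, for $i\in\mathbb{Z}$, such that
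\[
\rho_{i,k+1}\le\rho_{i+1,k},\qquad \rho_{i+5,k}=\rho_{i,k}+2\pi .
\]
Put $p_i=\prod_k\ell_{\rho_{i,k}}$ and $\Delta=\det(p_1,\dots,p_5)$. A convex pentagon, labelled cyclically, gives an array in which $\rho_{i,k}$ lifts $t_{i,i+k}$. This is clear for a small regular pentagon, and by \eqref{hex} it persists under deformation. We show that $\Delta$ has the same strict sign on all arrays.

Suppose that $a=\rho_{i-1,2}<\rho_{i,1}$. Rows $i$ and $i+1$ lie in $(a,a+2\pi)$, since $\rho_{i+1,4}\le\rho_{i+4,1}<\rho_{i+4,2}$. Delete the common entries of these two rows. The shortened rows $u,v$ still satisfy $u_{k+1}\le v_k$. Apply Proposition \ref{push} to them, and restore the common factors. We find that, modulo $p_{i+1}$, the form $p_i$ is a non-trivial non-negative combination of forms $\ell_a\ell_{w_1}\ell_{w_2}\ell_{w_3}$. Here $w_1<w_2<w_3$ are entries of the two rows, and $\rho_{i,k+1}\le w_k\le\rho_{i+1,k}$.

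Replacing row $i$ by $(a,w_1,w_2,w_3)$, periodically, gives an array with a larger value of $\sum_{i=1}^5(\rho_{i,4}-\rho_{i,1})$. There is a symmetric move when $\rho_{i,4}<\rho_{i+1,3}$. No new entries are created and each row has width less than $2\pi$, so the process stops. Hence $\Delta$ is a positive combination of determinants of arrays whose rows are
\[
(\alpha_{i-1},\alpha_i,\beta_i,\beta_{i+1}),\qquad \alpha_i<\beta_i\le\alpha_{i+1}.
\]

For such an array, $\det(p_i(\alpha_k))$ is $\Delta$ times a Vandermonde determinant of fixed sign. The only entries of row $i$ which can be non-zero are
\[
g_i=p_i(\alpha_{i+3})>0,\qquad p_i(\alpha_{i+2})\ge0,\qquad -f_i=p_i(\alpha_{i+1})\le0.
\]
Move the $g_i$ to the diagonal, which is an even permutation of the columns. A contributing permutation then shifts each index back by $0$, $1$ or $2$, with total shift $0$, $5$ or $10$. If the total is $5$, it is a single cycle of length $5-j$, where $j$ is the number of shifts by $2$, and its term is non-negative. So the determinant is at least $\prod g_i-\prod f_i$.

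Write $[u,v]=|\sin\frac{u-v}2|$. The function $\phi_i(u)=[u,\alpha_{i+1}]/[u,\alpha_{i+3}]$ increases as $u$ moves from $\alpha_{i+1}$ to $\alpha_{i+3}$ along either arc. Thus
\[
\prod_i\frac{f_i}{g_i}\le\prod_i\phi_i(\alpha_{i-1})\,\phi_i(\alpha_i)^2\,\phi_i(\alpha_{i+2})
=\prod_i\frac{[\alpha_i,\alpha_{i+1}]}{[\alpha_i,\alpha_{i+2}]}<1 .
\]
The last step follows by multiplying the five inequalities
\[
[\alpha_i,\alpha_{i+1}][\alpha_{i+2},\alpha_{i+3}]<[\alpha_i,\alpha_{i+2}][\alpha_{i+1},\alpha_{i+3}]
\]
given by Ptolemy's theorem. This settles scenario b).

\subsection{Coordinates for scenarios c) and d)}
All triangles below are closed. In scenario c), label the vertices $x_1,\dots,x_4$ in positive order so that the fifth point $x_0$ lies in both $x_1x_3x_4$ and $x_2x_3x_4$.

In scenario d), we label the vertices $x_1,x_3,x_4$, oriented positively, so that $x_0$ lies in $x_2x_3x_4$, $x_2$ lies in $x_0x_1x_3$, and
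\begin{equation}\label{dist}
|x_2x_1|-|x_2x_3|\le|x_0x_1|-|x_0x_3| .
\end{equation}
To see that this is possible, consider the line through the two points which are not vertices.
\begin{itemize}
\item If it contains no vertex, it meets two sides, with common vertex $x_3$. Name the two points so that $|x_0x_3|\le|x_2x_3|$, and let $x_3x_4$ be the side met on the end of $x_0$. Then \eqref{dist} follows from $|x_2x_1|+|x_2x_3|\le|x_0x_1|+|x_0x_3|$.
\item If it contains a vertex, call that vertex $x_4$, let $x_0$ be the point between $x_4$ and $x_2$, and name the other two vertices so that \eqref{dist} holds.
\end{itemize}
In either case $x_0$ is not on the line $x_1x_3$.

Put $s_j=t_{0j}$ and $\bar s_j=t_{j0}$. In both scenarios $s_1,\dots,s_4$ are distinct. The antipodal map $J$ seen from $x_0$ is a projective involution without real fixed points, and $J(s_j)=\bar s_j$. The points $s_4,\bar s_3,s_1,s_2,\bar s_4,s_3$ are in weak cyclic order. So there is a coordinate $y$, decreasing in the positive direction, with
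\[
s_3=0<s_2=B<s_1=A<s_4=\infty,\qquad J(y)=\frac{\gamma y-1}{y-\gamma},\qquad 0\le\gamma\le B,\quad \gamma A\le1 .
\]
Thus $\bar s_4=\gamma$, $\bar s_3=1/\gamma$ and $-\infty\le\bar s_2<\bar s_1\le0$. Note also that $\bar s_1<\gamma<1$.

Let $\Gamma$ be the complement of the interval $(B,A)$, ordered so that $B\prec0\prec\infty\prec A$. For $u\in\Gamma$ we take $\ell_u$ positive on $(B,A)$. Up to positive factors, $\ell_u$ is $y-u$ for $u\le B$, $1$ for $u=\infty$, and $u-y$ for $u\ge A$.

Apply \eqref{hex} to the six triangles with vertex $x_0$ and to $x_4x_1x_2$. (If three points are collinear, pass to the limit from configurations in general position with the same labelling.) We obtain
\begin{equation}\label{box}
\begin{gathered}
0\le t_{43}\le\gamma\le t_{42}\le B,\qquad \gamma\le t_{41}\le A,\\
A\le t_{31}\le1/\gamma\le t_{34}\le\infty,\qquad B\le t_{32}\le1/\gamma,\\
0\preceq t_{13}\preceq\bar s_1\preceq t_{14}\preceq t_{24}\preceq\infty,\qquad
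0\preceq t_{23}\preceq\bar s_2\preceq t_{24},
\end{gathered}
\end{equation}
as well as $t_{42}\preceq t_{12}\preceq\bar s_1$ and $t_{24}\preceq t_{21}$. The triangle on $x_1,x_2,x_3$ gives
\begin{align}
&t_{12}\preceq t_{13}\preceq t_{23},\qquad t_{21}\preceq t_{31}&&\text{in scenario c)},\label{ordc}\\
&t_{23}\preceq t_{13}\preceq t_{12},\qquad A\le t_{21}\le t_{31}\le t_{32}&&\text{in scenario d)}.\label{ordd}
\end{align}
Finally, the arc cut off by a line on the side away from $x_0$ is seen from $x_0$ under an angle at most $\pi$. For the lines $x_1x_4$ and $x_1x_3$ this says that
\begin{equation}\label{half}
t_{41}\ge J(t_{14}),\qquad t_{31}\le J(t_{13}).
\end{equation}

We now keep $s_j$ and $\bar s_j$ fixed, and let the other twelve roots vary. A \emph{system} is a choice of these roots satisfying \eqref{box}. We say that it is
\begin{itemize}
\item of \emph{type I} if $t_{42}\preceq t_{12}\preceq\bar s_1$, $t_{24}\preceq t_{21}\preceq t_{31}$, and either $t_{12}\preceq t_{13}\preceq t_{23}$ or $t_{13}=t_{23}$;
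\item of \emph{type II} if $t_{21}=A\le t_{32}$, $t_{23}\preceq t_{13}\preceq t_{12}\preceq\bar s_1$, and \eqref{half} holds.
\end{itemize}
We will show that $p_0,\dots,p_4$ are independent for systems of both types. We take $p_1$ and $p_2$ to be products of forms $\ell_u$, and $p_4$ to be monic.

Any functional vanishing on $p_0$ can be written as
\[
G(p)=\lambda_4\,p(\infty)-\lambda_1\,p(A)+\lambda_2\,p(B)-\lambda_3\,p(0).
\]
When $\lambda_4>0$ we normalize $\lambda_4=1$ and put $\nu=AB\lambda_3$.

The \emph{mirror} is the substitution $y\mapsto1/y$, together with the exchanges $1\leftrightarrow2$, $3\leftrightarrow4$ and the change of sign of $G$. It reverses $\preceq$, preserves $\gamma$, and replaces $(A,B,\nu)$ by $(1/B,1/A,1/\nu)$.

\subsection{Systems of type I}
We call $q=\ell_{-e_1}\ell_{-e_2}\ell_{-e_3}$ a \emph{centred cubic} if $0\le e_1\le e_2\le e_3\le\infty$ and $\bar s_1\preceq-e_2\preceq\bar s_2$. We write $q\preceq q'$ if $e_k\le e_k'$ for all $k$. Examples are $q_1=p_1/\ell_{t_{12}}$ and $q_2=p_2/\ell_{t_{21}}$.

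\begin{lemma}\label{chain}
Suppose that $p_1$ and $p_2$ come from a system with $t_{12}\preceq\bar s_1$ and $t_{24}\preceq t_{21}$, in which either $t_{12}\preceq t_{13}\preceq t_{23}$ or $t_{13}=t_{23}$. Suppose that $G(p_1)\ge0\ge G(p_2)$. Let $a$ be the earlier of $t_{12}$ and $0$, and $a^*$ the later of $t_{21}$ and $\infty$. Then there are centred cubics $q_1\preceq q\preceq q'\preceq q''\preceq q'''\preceq q_2$ with
\begin{equation}\label{four}
G(\ell_aq)\ge0,\qquad G(\ell_Bq')\ge0,\qquad G(\ell_Aq'')\le0,\qquad G(\ell_{a^*}q''')\le0 .
\end{equation}
\end{lemma}

\begin{proof}
If $a=t_{12}$, take $q=q_1$. Otherwise apply Proposition \ref{push} at $a=0$, with
\[
u=(t_{12},t_{13},\bar s_1,t_{14}),\qquad v=(t_{23},\bar s_2,t_{24},t_{21}).
\]
If $t_{13}=t_{23}$, first delete this common root from $u$ and $v$. Not all the $\alpha_k$ vanish, so $G\ge0$ on one of the resulting forms $\ell_aq$. The roots of $q$ are obtained by replacing some roots of $q_1$ by the corresponding roots of $q_2$. Hence $q_1\preceq q\preceq q_2$.

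Unless $a=B$, in which case $q'=q$, repeat this at the point $B$ with the pair $\ell_aq$, $p_2$. This gives $q'$. Now apply the same two steps in the reversed order of $\Gamma$, keeping $\ell_Bq'$ fixed. They move the root $t_{21}$ first to $a^*$ and then to $A$, and give $q'''$ and $q''$.
\end{proof}

Next we decompose $p_4$. If $t_{41}>B$, write $y-t_{41}$ as a convex combination of $y-A$ and $y-B$. Then write $y-t_{43}$ as a convex combination of $y$ and $y-B$. In a term $(y-B)(y-\gamma)(y-t_{42})(y-v)$ with $v\le B$, write $y-v$ as a convex combination of $y$ and $y-A$. This expresses $p_4$ as a convex combination of quartics of three kinds:
\begin{itemize}
\item[(i)] $y\,(y-\gamma)(y-t_{42})(y-v)$, with $\min(t_{41},B)\le v\le B$;
\item[(ii)] $y\,(y-A)(y-\gamma)(y-t_{42})$, which is needed only if $t_{41}>B$;
\item[(iii)] $(y-A)(y-B)(y-\gamma)(y-t_{42})$.
\end{itemize}
Put $M=(A-\gamma)^2+(A-\gamma)(B-\gamma)+(B-\gamma)^2$.

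\begin{lemma}\label{kinds}
Let $\lambda_4=1$, and let $q\preceq q'$ and $q''$ be centred cubics. Then $G$ is positive on
\begin{itemize}
\item quartics of kind \textup{(i)}, if $G(\ell_Bq')\ge0$, $G(\ell_aq)\ge0$ for some $a\in[0,t_{42}]$, and $\nu M\eta_1\eta_2<1$, where $\eta_k=e_k'/(A+e_k')$;
\item the quartic \textup{(ii)}, if $G(\ell_Aq'')\le0$ and $\nu\big((B-\gamma)e_2''/(B+e_2'')\big)^2<1$;
\item the quartic \textup{(iii)}, if $\nu\gamma B<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The value of $G$ on (iii) is $1-\nu\gamma t_{42}$.

Its value on (ii) is $1-\lambda_2B(A-B)(B-\gamma)(B-t_{42})$. With $\zeta_k=e_k''/(B+e_k'')$, the hypothesis $G(\ell_Aq'')\le0$ reads
\[
\lambda_2B(A-B)\le\frac{1-\zeta_3}{(B+e_1'')(B+e_2'')}+\zeta_3\,\nu\zeta_1\zeta_2 .
\]
The right-hand side is a convex combination of two numbers. Each of them is less than $1$ after multiplication by $(B-\gamma)^2$; for the first, this is because $-e_2''\le\bar s_1<\gamma$. So the value is positive.

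Now let $p=yr$ be of kind (i). In the same way, $G(\ell_Bq')\ge0$ gives
\[
\lambda_1A(A-B)\le\max\Big\{\frac1{(A+e_1')(A+e_2')},\ \nu\eta_1\eta_2\Big\}.
\]
Suppose first that $G(yq)\ge0$. Write $r-\frac{r(B)}{q(B)}q=(y-B)F$, as in Proposition \ref{quot} with $z_k=-e_k$. Then
\[
G(p)\ge G\big(y(y-B)F\big)=F(\infty)-\lambda_1A(A-B)F(A).
\]
The roots of $r$ lie in $[\gamma,B]$, so \eqref{Fbound} gives $0\le F(A)\le MF(\infty)$. As $-e_2<\gamma$, we have $X_2<1$, and so $F(\infty)>0$. By \eqref{Fsum}, $F(A)/F(\infty)$ is a weighted mean of
\[
(A-\sigma_2)(A-\sigma_3),\qquad (A+e_1)(A-\sigma_3),\qquad (A+e_1)(A+e_2)
\]
when $e_2$ is finite. The first two numbers have positive total weight and are smaller than the third. Hence $F(A)<(A+e_1')(A+e_2')F(\infty)$. The two bounds on $F(A)$ give $G(p)>0$.

If $G(yq)<0$, then $G(\ell_Bq)\ge0$, because $\ell_a$ is a convex combination of $y$ and $\ell_B$. We can write
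\[
p=\alpha\,\ell_aq+\beta\,\ell_Bq+(y-A)(y-B)Q,\qquad \alpha,\beta\ge0 .
\]
Indeed, if $a<B$, then $p/(\ell_aq)$ is non-negative and non-decreasing on $[B,A]$, since $t_{42}\ge a$. If $a=B$, then $p(B)=0$. Let $\widehat G$ be the functional with the same $\lambda_3,\lambda_4$ as $G$ which vanishes on $\ell_Aq$ and $\ell_Bq$. Then $G(p)\ge G((y-A)(y-B)Q)=\widehat G(p)$. The previous case, applied to $\widehat G$ with $q'=q$, gives $\widehat G(p)>0$.
\end{proof}

\begin{proposition}\label{typeI}
The five forms of a system of type I are linearly independent.
\end{proposition}

\begin{proof}
Suppose that $G\ne0$ vanishes on all five. Lemma \ref{chain} applies to $G$ and to $-G$, with $a\le t_{42}$ and $a^*\ge t_{31}$. These two inequalities and \eqref{four} are preserved by the mirror.

If $\lambda_3=\lambda_4=0$, then \eqref{four} gives $\lambda_1,\lambda_2\le0$ for both $G$ and $-G$, which is absurd. So we may assume that $\max(\lambda_3,\lambda_4)>0$. If $\lambda_3\le0$, Lemma \ref{kinds} gives $G(p_4)>0$. If $\lambda_4\le0$, its mirror gives $G(p_3)\ne0$. Hence $0<\nu<\infty$.

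Write $e'\le e''$ for $e_2'\le e_2''$. Since $G(p_4)=0$, Lemma \ref{kinds} shows that $\nu C_i\ge1$ for one of
\[
C_0=\gamma B,\qquad C_1=M\Big(\frac{e'}{A+e'}\Big)^2,\qquad C_2=\Big(\frac{(B-\gamma)e''}{B+e''}\Big)^2 .
\]
Since $G(p_3)=0$, we also have $\nu^{-1}C_j^*\ge1$ for one of their mirror images. With $N=A^2+AB+B^2$, these satisfy
\[
C_0^*=\frac\gamma A,\qquad C_1^*\le\frac{N}{A^2(B+e'')^2},\qquad C_2^*\le\frac1{(A+e')^2}.
\]
We get a contradiction by showing that $C_iC_j^*<1$ for all $i,j$.

This is clear if $i,j\ne1$, since then $C_i\le B^2$ and $C_j^*\le A^{-2}$. By symmetry we may assume that $i=1$. We have $M\le N\le3A^2$. If $e'=\infty$, then $C_1^*=C_2^*=0$. Otherwise
\[
C_1C_2^*\le\frac{3A^2e'^2}{(A+e')^4}\le\frac3{16},\qquad
\sqrt{C_1C_1^*}\le\frac{Ne'}{A(A+e')(B+e')}\le\frac{N}{A(\sqrt A+\sqrt B)^2}<1 .
\]
It remains to show that $\gamma C_1<A$. If $B\le2\gamma$, then $M<A^2$, so $\gamma C_1<\gamma A^2\le A$. If $B>2\gamma$, then
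\[
\gamma e'\le-\gamma\bar s_2=\frac{\gamma(1-\gamma B)}{B-\gamma}<1,
\]
and so $\gamma C_1\le3A^2\cdot\gamma e'/(4A)<A$.
\end{proof}

By \eqref{ordc}, this settles scenario c).

\subsection{Systems of type II}
We need one more estimate, which is easier in the coordinate $Y=(y-\gamma)/(A-\gamma)$. There
\[
s_1=1,\qquad s_2=b\in[0,1),\qquad s_3=-c,\qquad J(Y)=-\tau/Y,
\]
where $\tau=(1-\gamma^2)/(A-\gamma)^2$, $0\le c\le\tau$ and $b+c>0$. In particular $\bar s_1=-\tau$ and $\bar s_2=-\tau/b$. We have $c^2+\tau=(A-\gamma)^{-2}$. So if $\lambda_4>0$, then up to a positive factor
\begin{equation}\label{GY}
G(p)=p(\infty)-\frac{\mu\,p(1)}{(1+\tau)(1-b)(1+c)}+\frac{\mu'\,p(b)}{(b^2+\tau)(1-b)(b+c)}-\frac{\nu\,p(-c)}{(c^2+\tau)(1+c)(b+c)}
\end{equation}
for some real numbers $\mu,\mu'$, with the same $\nu$ as before.

\begin{lemma}\label{est}
Let $\nu\ge0$, and let $G$ vanish on a quartic $P$ with roots $-f_k$, where $c\le f_1\le\dots\le f_4\le\infty$, $f_4>0$ and $f_2\le\tau/b$. Let $p=(Y+c)r$, where $r$ is a monic cubic with roots in $[0,b]$. If $b>0$, assume that one root of $r$ is at least $bf_2/f_4$. If
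\begin{equation}\label{mu}
\mu\le\max\Big\{\frac1{1+f_4},\ \frac12,\ \frac\tau{1+\tau}\Big\},
\end{equation}
then $G(p)>0$.
\end{lemma}

\begin{proof}
Write $p-\frac{p(b)}{P(b)}P=(Y-b)F$, as in Proposition \ref{quot}. Then $F(\infty)>0$, and we put $W=F(1)/((1+c)F(\infty))\ge0$. Since $p(-c)=0$ and $P(-c)/P(b)\ge0$, we have
\[
G(p)=G\big((Y-b)F\big)\ge F(\infty)\Big(1-\frac{\mu W}{1+\tau}\Big).
\]
As $4\tau\le(1+\tau)^2$, it suffices to prove that
\[
W<4,\qquad W<2+2\tau,\qquad W\le1+f_4 .
\]
The first inequality follows from \eqref{Fbound}. If $r(b)=0$, then $W\le1$, so we may assume that $b>0$. After multiplication by $F(\infty)$, the other two inequalities are affine in each root of $r$. So it suffices to prove them when the roots of $r$ are as small as allowed.

For the second inequality, take $r=Y^3$, and pair the roots $(-c,0,0,0)$ of $p$ with $(-f_1,-f_2,-f_3,-f_4)$. Both $F(1)$ and $F(\infty)$ are affine in $X_3$ and in $X_4$, so we check the values $X_3,X_4\in\{0,1\}$. If $X_3=X_4=1$, then \eqref{Fsum} gives $F(1)/(1+c)\le2-X_1-X_2\le2F(\infty)$. Otherwise $F(\infty)=1$ and
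\[
\frac{F(1)}{1+c}\le1+b+b^2(2-X_1-X_2)\le1+b+2\tau,
\]
because $1-X_k\le f_k/b\le\tau/b^2$ for $k=1,2$.

For the third, we may assume that $f_4<\infty$. Take $r=(Y-v)Y^2$ with $v=bf_2/f_4$, and pair $(v,-c,0,0)$ with $(-f_2,-f_1,-f_3,-f_4)$. By \eqref{Fsum}, $W$ is the mean of
\[
1,\qquad \frac{1+f_2}{1+c},\qquad \rho=\frac{(1+f_1)(1+f_2)}{1+c},\qquad \rho\,(1+f_3),
\]
with weights proportional to $(1-X_k)X_1\cdots X_{k-1}$. Here $X_2=(b+c)/(b+f_1)$ is at most $(1+c)/(1+f_1)$, so $X_2(\rho-1)\le2f_2$. Also $X_3(1+f_3)\le1$, and $1-X_3$ and $1-X_4$ are at most $f_4/(b+f_4)$. Finally,
\[
1-X_1=\frac{f_2(b+f_4)}{f_4(b+f_2)},\qquad X_1\le\frac b{b+f_2}.
\]
Therefore
\[
(W-1-f_4)F(\infty)\le-(1-X_1)f_4+\frac{4X_1f_2f_4}{b+f_4}
\le\frac{f_2}{b+f_2}\Big(\frac{4bf_4}{b+f_4}-b-f_4\Big)\le0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{typeII}
The five forms of a system of type II are linearly independent.
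\end{proposition}

\begin{proof}
Suppose that $G\ne0$ vanishes on all five. Here $p_2=\ell_Aq_2$. If $\lambda_3=\lambda_4=0$, then $G(p_2)=0$ gives $\lambda_2=0$, and $G(p_1)=0$ gives $\lambda_1=0$. This is excluded.

Suppose that $\lambda_4>0>\lambda_3$. For $u\ge0$ we have $G((y-u)q_1)=(t_{12}-u)\,G(\ell_\infty q_1)$, where $t_{12}\le0$. So either $G$ or $-G$ satisfies \eqref{four} with $a=0$, $a^*=\infty$ and all four cubics equal to $q_1$. In the first case Lemma \ref{kinds} gives $G(p_4)>0$. In the second, its mirror gives $G(p_3)\ne0$. So, changing the sign of $G$ if necessary, we have $\lambda_3,\lambda_4\ge0$ and $0\le\nu\le\infty$.

\emph{The case $\nu\le1$.} We show that $G(p_4)>0$. Put $A'=A-\gamma$, $B'=B-\gamma$ and $h^2=1-\gamma^2$. Note that $1-\gamma A$ and $1-\gamma B$ lie in $[0,h^2]$.

Lemma \ref{kinds} applies to (iii), because $\gamma B<1$. It applies to (ii) with $q''=q_2$, because
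\[
\frac{B'e_2''}{B+e_2''}=\frac{B'(1-\gamma B)}{B'^2+h^2}\le\frac12 .
\]
Consider kind (i). Since $\ell_{t_{23}}$ is a non-negative combination of $\ell_{t_{13}}$ and $\ell_0$, we have
\[
G(\ell_A\,\ell_u\,\ell_{\bar s_2}\,\ell_{t_{24}})\le0\qquad\text{for } u=t_{13}\text{ or for }u=0 .
\]

If this holds for $u=t_{13}$, apply Lemma \ref{chain} with this quartic in place of $p_2$. We get $a=0$ and cubics $q\preceq q'$, with $-e_1'=t_{13}\preceq\bar s_1$ and $-e_2'\preceq\bar s_2$. Hence
\[
M\eta_1\eta_2\le\frac{h^4\,(A'^2+A'B'+B'^2)}{(A'^2+h^2)(A'B'+h^2)}<h^2\le1,
\]
since $A'^3B'+h^4>h^2B'^2$. So Lemma \ref{kinds} applies.

If it holds for $u=0$, pass to the coordinate $Y$. The roots of $p_1$ are $-f_k$, where $f_1\le f_2\le f_3=\tau\le f_4=-t_{14}$. By \eqref{GY}, the inequality says that $\mu'\le b/(b-t_{24})$, so $\mu'\le b/(b+f_4)$. If $f_4=\infty$, then $G(p_1)=0$ gives $\mu\le0$. Otherwise it gives
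\[
\mu(1+f_4)\le\frac{1+c}{1+f_1}\cdot\frac{1-b}{1+f_2}
+\frac{b(1+c)}{b+c}\cdot\frac{(b+f_1)(b+\tau)}{(1+f_1)(b^2+\tau)}\cdot\frac{b+f_2}{1+f_2}\le1 .
\]
Here we used $c\le f_1\le\tau$ and $(b+\tau)^2\le(1+\tau)(b^2+\tau)$. Thus \eqref{mu} holds. By \eqref{half}, every quartic of kind (i) has a root which is at least $\min(\tau/f_4,b)\ge bf_2/f_4$. So Lemma \ref{est} applies with $P=p_1$.

\emph{The case $\nu\ge1$.} Apply the mirror, so that $0\le\nu\le1$ again, and pass to the coordinate $Y$. The old $p_3$ is the new $p_4$. As $t_{32}\ge A$ before the mirror, only kinds (i) and (iii) occur, and (iii) is treated as before.

The old $p_1$ becomes a quartic $P$ with roots $-f_k$, where $f_2=\tau/b$ and $-f_4$ is the image of $t_{13}$. By \eqref{half}, the new $t_{42}$ is at least $\tau/f_4$, which equals $bf_2/f_4$ if $b>0$. The old $p_2$ becomes a quartic with roots $b,-e,-\tau,-f$, where $c\le e\le\tau$ and $f\ge f_4$. Since $G$ vanishes on it, \eqref{GY} gives
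\[
\mu=\frac{1+c}{1+e}\cdot\frac1{1+f}+\nu\,\frac{\tau-c}{\tau+c^2}\cdot\frac{e-c}{1+e}\cdot\frac{f-c}{1+f}
\le(1-\vartheta)z+\vartheta(1-z),
\]
where
\[
z=\frac1{1+f}\le\frac1{1+f_4},\qquad \vartheta=\frac{e-c}{1+e}\le\frac\tau{1+\tau}.
\]
This bound is at most $z$ if $z\ge\frac12$, and at most $\max(\vartheta,\frac12)$ if $z\le\frac12$. So \eqref{mu} holds, and Lemma \ref{est} shows that $G$ is positive on kind (i). Hence $G$ does not vanish on the old $p_3$, a contradiction.
\end{proof}

\subsection{Scenario d)}
We claim that
\begin{equation}\label{split}
\ell_{t_{23}}\ell_{t_{21}}=\alpha\,\ell_{t_{13}}\ell_{t_{31}}+\beta\,\ell_u\ell_A,
\qquad\text{with }\alpha,\beta\ge0\text{ and }0\preceq u\preceq t_{13}.
\end{equation}
This is trivial if $x_2$ lies on the side $x_1x_3$. Otherwise, use a coordinate $z$ in which $t_{13}=0$ and $t_{31}=\infty$, and in which, by \eqref{ordd},
\[
0<t_{23}\le s_3<s_1\le t_{21}<\infty .
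\]
Taking $\alpha=(s_1-t_{23})(t_{21}-s_1)/s_1\ge0$, we get
\[
(z-t_{23})(t_{21}-z)=\alpha z+(z-u)(s_1-z),\qquad u=t_{23}t_{21}/s_1>0 .
\]
So the claim amounts to $t_{23}t_{21}\le s_3s_1=t_{03}t_{01}$.

For $j=0,2$, let $\theta_1$ and $\theta_3$ be the angles of the triangle $x_jx_1x_3$ at $x_1$ and at $x_3$. Up to positive factors independent of $j$, we have $t_{j3}=\tan\frac{\theta_3}2$ and $t_{j1}=\cot\frac{\theta_1}2$. The half-angle formulas give
\[
\frac{\tan(\theta_3/2)}{\tan(\theta_1/2)}=\frac{S\big((|x_1x_3|+\delta)/2\big)}{S\big((|x_1x_3|-\delta)/2\big)},
\qquad \delta=|x_jx_1|-|x_jx_3|,
\]
where $S$ is the identity in the Euclidean plane and $\sinh$ in the hyperbolic plane. The right-hand side increases with $\delta$, so \eqref{dist} proves the claim.

By \eqref{split}, $\det(p_0,\dots,p_4)=\alpha\Delta_{\mathrm I}+\beta\Delta_{\mathrm{II}}$, and $(\alpha,\beta)\ne(0,0)$. Here $\Delta_{\mathrm I}$ is the determinant of the system obtained by replacing $(t_{23},t_{21})$ by $(t_{13},t_{31})$, which is of type I. Similarly, $\Delta_{\mathrm{II}}$ is obtained by replacing $(t_{23},t_{21})$ by $(u,A)$, and this system is of type II by \eqref{ordd} and \eqref{half}.

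In the first system, move the common root $t_{21}=t_{31}$ to $A$. The system stays of type I, and at the end it is also of type II. Now move $t_{31}$ back to its original position, and move $t_{23}$ from $t_{13}$ to $u$. The system stays of type II, and we arrive at the second system. By Propositions \ref{typeI} and \ref{typeII}, the determinant does not vanish along this path. So $\Delta_{\mathrm I}$ and $\Delta_{\mathrm{II}}$ are non-zero and have the same sign. Hence $\det(p_0,\dots,p_4)\ne0$, which completes the proof of Theorem \ref{main}.

\end{document}
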